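\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of Ringel's Conjecture for large trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1963, Ringel asked whether the edges of $K_{2n+1}$ can be partitioned into copies of an arbitrary tree with $n$ edges. For large $n$, this was confirmed by Montgomery, Pokrovskiy and Sudakov, and by Keevash and Staden. We give a short, self-contained proof, which also shows that the partition can be taken to be cyclic. The only results it quotes are two standard concentration inequalities.
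\end{abstract}

\section{Introduction}

Partitioning the edges of a large graph into copies of a given graph is one of the classical problems of combinatorics. Such a partition is called a \emph{decomposition}. Kirkman determined in 1847 which complete graphs decompose into triangles, Wilson~\cite{Wilson} treated an arbitrary fixed graph in place of the triangle, and Keevash~\cite{Keevash} proved the analogue for complete hypergraphs. Different methods are needed when the pieces are nearly as large as the host. Here the first result is Walecki's decomposition of $K_{2n}$ into Hamilton paths. Ringel~\cite{Ringel} suggested in 1963 that, once the host has about twice as many vertices as the pieces, the path can be replaced by any tree.

\begin{conjecture}\label{conj}
If $T$ is a tree with $n$ edges, then $K_{2n+1}$ has a decomposition into copies of $T$.
\end{conjecture}

For several decades, this was known only for special families of trees (see~\cite{Gallian}). The first general results, starting with that of B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT}, restricted the maximum degree. Joos, Kim, K\"uhn and Osthus~\cite{JKKO} settled the conjecture for large trees of bounded degree, and approximate versions for maximum degree $O(n/\log n)$ were obtained in~\cite{AAGH,FS}. Montgomery, Pokrovskiy and Sudakov~\cite{MPS1} then proved an approximate version for all trees.

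Many of these results use a labelling approach which goes back to Kotzig and Rosa~\cite{Rosa}. Identify the vertices of $K_{2n+1}$ with $\mathbb Z_{2n+1}$, and give the edge $xy$ the colour $c\in[n]$ for which $x-y=\pm c$. This is the \emph{near distance (ND-)colouring}. A subgraph is \emph{rainbow} if no two of its edges have the same colour. A rainbow copy of an $n$-edge tree contains one edge of each colour, and the translates of an edge run once through its colour class. The $2n+1$ translates of such a copy therefore decompose $K_{2n+1}$. Kotzig conjectured that a rainbow copy always exists. In 2020, Montgomery, Pokrovskiy and Sudakov~\cite{MPS2} proved this for large $n$, and so obtained the following theorem.

\begin{theorem}\label{main}
There is an $n_0$ such that, for each $n\geq n_0$ and each tree $T$ with $n$ edges, $K_{2n+1}$ has a decomposition into copies of $T$.
\end{theorem}

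Keevash and Staden~\cite{KS} proved Theorem~\ref{main} independently, and extended it to quasirandom host graphs. Both proofs are long. The first uses a version of the R\"odl nibble from~\cite{MPS0}, the tree-splitting and star-embedding results of~\cite{MPS1}, and two separate applications of distributive absorption~\cite{Mont}. The second uses hypergraph matching theorems, regularity and methods from design theory.

We give a proof of Theorem~\ref{main}, and of Kotzig's conjecture for large $n$, which needs none of these tools. The main new ingredient is an absorber for colours in which each step moves a single vertex of degree one or two. It works in the same way for leaves and for paths. In addition, a single increasing map deals with all the vertices of large degree, and trees consisting almost entirely of leaves are embedded greedily.

Our proof owes a good deal to earlier work. The division into three cases is taken from~\cite{MPS2}, and so is the practice of attaching leaves in order of colour to vertices in a short interval. Embedding a tree in stages, using random sets of vertices and colours which may depend on each other, is the approach of~\cite{MPS1}. Our matching lemma is a form of one in~\cite{MPS2}, and we prove it with the augmenting argument of Woolbright~\cite{Wool} and of Brouwer, de Vries and Wieringa~\cite{BVW}, which was also used in~\cite{MPS1}. Absorption was developed as a general method by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorber is a coloured analogue of the vertex switchings of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} and of Kathapurkar and Montgomery~\cite{KM}. Group elements were arranged in pairs before being absorbed by M\"uyesser and Pokrovskiy~\cite{MP}, and a closure operation like that of Lemma~\ref{closure} appears in~\cite{KS}.

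\section{Proof outline}\label{sec:outline}

As explained above, Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{rainbow}
If $n$ is sufficiently large, then each tree with $n$ edges has a rainbow copy in the ND-colouring of $K_{2n+1}$.
\end{theorem}

Write $G=\mathbb Z_{2n+1}$. For $g\in G$, let $\|g\|$ be the integer $c\in\{0,\dots,n\}$ with $g=\pm c$, so that $xy$ has colour $\|x-y\|$. A \emph{partial embedding} of a tree $T$ is an injection $\phi$ from a subset of $V(T)$ to $G$, under which the edges with both ends embedded receive distinct colours. The vertices and colours in its image are \emph{used}.

Fix $\alpha=10^{-4}$. By Lemma~\ref{cases}, each large tree $T$ with $n$ edges is in one of the following cases.
\begin{enumerate}[label=\Alph*]
\item There are at least $\alpha n$ leaves with distinct neighbours.
\item There are at least $\alpha n$ vertex-disjoint paths of length $6$ whose vertices all have degree $2$ in $T$.
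\item At most $n/250$ vertices are not leaves.
\end{enumerate}
If several cases apply, we fix one of them. We describe the method for each case, before deducing Theorem~\ref{rainbow} from three main statements in Section~\ref{sec:deduce}. Section~\ref{sec:prelim} contains preliminary lemmas, and the three statements are proved in Sections~\ref{sec:finish}, \ref{sec:almost} and~\ref{sec:C}.

\subsection{Embedding most of the tree in Cases A and B}

We remove a small set $S$ from $T$ so that the remaining components have bounded size, and embed $S$ into an interval. We share out the colours among the vertices of $S$, in order, in proportion to their numbers of children. The potential positions of all these children are then distinct, however large the degrees are, and we use a random subset of them.

The rest of the tree splits into a bounded number of levels, in which every vertex has boundedly many children. Each level is embedded almost completely using its own random vertices and colours. The few vertices that are missed, or that have two embedded neighbours, are embedded greedily using a reserved vertex set $Z$ and a reserved colour set $R$.

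\subsection{Finishing the embedding in Cases A and B}

It remains to use up the leftover colours exactly. Let $t=1$ in Case A and $t=2$ in Case B, and call a set of $t$ consecutive colours a \emph{block}.

\begin{definition}
A \emph{switcher} is, in Case A, an edge $v_0v_1$ of $T$ in which $v_1$ is a leaf and, in Case B, a path $v_0v_1\dots v_6$ of vertices with degree $2$ in $T$. Its \emph{pivot} is $v_1$. Under a partial embedding, the switcher is \emph{based at $a$} if $v_0$ is mapped to $a$ and, in Case B, $v_2,v_4,v_6$ are mapped to $a+1,a+2,a+3$. A switcher based at some vertex is \emph{closed} if all its vertices are embedded, and \emph{open} if only its pivot is not.
\end{definition}

Suppose that a closed switcher is based at $a$ and has its pivot at $a+s$. The edges at the pivot have the colours $\{\|s\|\}$ in Case A and $\{\|s\|,\|s-1\|\}$ in Case B. This is a block which depends only on $s$. Now suppose that an open switcher is based at $x$, and that the block $\{d,\dots,d+t-1\}$ is unused. If we move the first pivot to $a-d$, then it takes up the unused block and releases its old one. The second pivot can then be embedded at $x+s$ using the released block. We only need the two new positions to be free, which motivates the following definition.

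\begin{definition}
Given $Z\subseteq G$, a closed switcher based at $a$ with its pivot at $a+s$ \emph{serves} the pair $(x,d)\in G\times[n]$ if $a-d$ and $x+s$ are distinct vertices of $Z$.
\end{definition}

A small, randomly embedded part of $T$ will contain many switchers serving each pair. In Case B, the leftover colours must also be arranged into blocks. For this, we build $R$ from pairs of consecutive colours, and we use up any two unpaired colours by rerouting a switcher.

\subsection{The embedding in Case C}

If $x_1\leq\dots\leq x_r$ and $c_1<\dots<c_r$, then the integers $x_i+c_i$ are distinct. This lets us attach leaves in any prescribed colours to vertices in a short interval, provided that the colours are large enough for the leaves to land outside the interval. We put the vertices with the most leaves into such an interval. The other vertices with leaves are so numerous that we can use up all the small colours by giving at most one to each of them.

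\subsection{Proof of Theorem~\ref{rainbow}}\label{sec:deduce}

The constants in a hierarchy such as $1/n\ll\eta\ll\rho\ll\eps\ll1$ are chosen from right to left, each sufficiently small in terms of those before it.

\begin{theorem}[Randomized tree embedding]\label{almost}
Let $1/n\ll\eta\ll\rho\ll\eps\ll1$, and let $T$ be an $n$-edge tree in Case A or B. Then there are a partial embedding $\phi$ of $T$, a family $\cS$ of vertex-disjoint switchers, a set $Z\subseteq G$, and a set $R$ of at most $\rho n$ colours, partitioned into pairs of consecutive colours called \emph{reserved pairs}, with the following properties.
\begin{enumerate}[label={\bfseries A\arabic*}]
\item\label{A1} Exactly $|R|/t$ switchers in $\cS$ are open and the others are closed. Every vertex of $T$ is embedded, except for the pivots of these open switchers.
\item\label{A2} At most $\eta n$ vertices of $Z$ and at most $\eta n$ colours of $R$ are used.
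\item\label{A3} Each pair in $G\times[n]$ is served by at least $\eps^2n$ closed switchers in $\cS$.
\item\label{A4} For each $a\in G$ and any distinct colours $d,d'$, there are at least $\rho^6n$ rainbow paths of length $6$ from $a$ to $a+3$, each with its interior in $Z$ and coloured by $d$, $d'$ and two reserved pairs, such that no interior vertex or reserved pair appears on two of these paths.
\end{enumerate}
\end{theorem}

\begin{lemma}[The finishing lemma]\label{finish}
Let $1/n\ll\eta\ll\rho\ll\eps\ll1$. If $T$, $\phi$, $\cS$, $Z$ and $R$ are as in Theorem~\ref{almost}, then $T$ has a rainbow copy.
\end{lemma}

\begin{theorem}[Trees in Case C]\label{caseC}
Each tree with $n\geq 2$ edges and at most $n/250$ non-leaves has a rainbow copy in the ND-colouring of $K_{2n+1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{rainbow}]
Choose $1/n\ll\eta\ll\rho\ll\eps\ll1$. By Lemma~\ref{cases}, the given tree is in Case A, B or C. In Cases A and B, apply Theorem~\ref{almost} and then Lemma~\ref{finish}. In Case C, apply Theorem~\ref{caseC}.
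\end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and probabilistic tools}

Intervals consist of integers, and are read modulo $2n+1$ when they are used as sets of vertices. For $C\subseteq[n]$, let $\pm C=\{g\in G:\|g\|\in C\}$. All constants hidden in $O(\cdot)$ are absolute. A \emph{$p$-random} subset contains each element independently with probability $p$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, uniformly in the tree. We use the following forms of the Azuma and Chernoff inequalities (see~\cite{JLR,McD}).

\begin{lemma}\label{azuma}
Let $X$ be a function of $r$ independent random variables which is \emph{$k$-Lipschitz}, meaning that altering one variable changes $X$ by at most $k$. Then $\P(|X-\E X|\geq\lambda)\leq2e^{-2\lambda^2/(rk^2)}$ for each $\lambda>0$.
\end{lemma}

\begin{lemma}\label{chernoff}
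Let $X_1,\dots,X_r$ take values in $\{0,1\}$, and suppose that $\P(X_i=1\mid X_1,\dots,X_{i-1})\geq p$ for each $i$. Then $\P(\sum_iX_i\leq pr/2)\leq e^{-pr/8}$.
\end{lemma}

\subsection{Structure of trees}

\begin{lemma}[Case division]\label{cases}
Each tree $T$ with $n\geq2$ edges is in Case A, B or C.
\end{lemma}

\begin{proof}
Suppose that $T$ is in neither Case A nor Case C. Its non-leaves form a tree $T'$ with $b>n/250$ vertices. Let $W$ be the set of vertices of $T'$ which are adjacent to a leaf of $T$ or have degree at least $3$ in $T'$. There are fewer than $\alpha n$ vertices of the first kind. These include the leaves of $T'$, so there are also fewer than $\alpha n$ of the second kind.

The vertices of $T'-W$ have degree $2$ in both $T$ and $T'$. Root $T'$ in $W$. Each component of $T'-W$ is a path whose lowest vertex has a child in $W$, so there are at most $|W|$ components. Together they contain at least $(b-7|W|)/7\geq n/1750-2\alpha n\geq\alpha n$ disjoint paths with $7$ vertices, and $T$ is in Case B.
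\end{proof}

\begin{lemma}\label{separator}
For each $K\in\mathbb N$, a rooted tree $T$ with $n$ edges has a set $H$ of at most $n/K+2$ vertices, including the root, such that each component of $T-H$ has at most $K$ vertices.
\end{lemma}

\begin{proof}
While more than $K$ vertices remain, take a lowest vertex whose remaining subtree has more than $K$ vertices, put it in $H$, and delete this subtree. Finally, add the root to $H$.
\end{proof}

\begin{lemma}\label{closure}
Let $H$ be a set of vertices in a rooted tree $T$, with $1\leq|H|\leq n/6$. Then there is a set $S\supseteq H$ with $|S|\leq2|H|-1$ such that each vertex outside $S$ has at most one child in $S$. Moreover, $T[S]$ has a rainbow embedding into $[0,3(|S|-1)]$.
\end{lemma}

\begin{proof}
Start with $S=H$ and, while some vertex outside $S$ has two children in $S$, add it to $S$. Each addition reduces the number of components of $T[S]$, so there are at most $|H|-1$ additions. Now embed $S$ greedily from the root downwards. When $i\geq1$ vertices have been embedded, the next one has at most one embedded neighbour. The used vertices and colours thus forbid at most $i+2(i-1)<3(|S|-1)$ positions for it.
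\end{proof}

If $S$ is embedded first, and the other vertices are then embedded from the root downwards, each of them has at most two embedded neighbours when its turn comes. If these are at distinct vertices $x$ and $x'$, then the two new edges have different colours unless the new vertex is placed at $(x+x')/2$. Each used colour forbids at most four further positions.

\subsection{Pseudorandom properties of random sets}

Call $X\subseteq G$ \emph{$p$-uniform} if, for all $A,B\subseteq G$, the number of pairs $(a,b)\in A\times B$ with $a+b\in X$ differs from $p|A||B|$ by at most $n^{1.9}$.

\begin{lemma}\label{uniform}
Let $p=p(n)\in[0,1]$. If $V\subseteq G$ and $C\subseteq[n]$ are $p$-random, then, with high probability, $V$ and $\pm C$ are $p$-uniform.
\end{lemma}

\begin{proof}
Let $X$ be $V$ or $\pm C$, and let $f=\mathbf 1_X-p$. For $h\neq0$, the sum $\sum_{g\in G}f(g)f(g+h)$ is $4$-Lipschitz, and all but at most three of its terms have mean $0$. By Lemma~\ref{azuma}, with high probability all these sums have absolute value at most $n^{2/3}$. The Cauchy--Schwarz inequality then gives
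\[
\Big(\sum_{a\in A,\,b\in B}f(a+b)\Big)^2\leq|B|\sum_{b\in G}\Big(\sum_{a\in A}f(a+b)\Big)^2\leq|B|\big(|A||G|+|A|^2n^{2/3}\big)=O(n^{11/3}).\qedhere
\]
\end{proof}

\subsection{Rainbow matchings}

The next lemma embeds one level of a tree, with $x_u$ the image of the parent of $u$. No independence between $V$, $C$ and the vertices $x_u$ is required.

\begin{lemma}\label{matching}
Let $1/n\ll\delta,1/K$. Let $V\subseteq G$ be $p$-uniform, and let $D\subseteq C\subseteq[n]$, where $\pm C$ is $2p$-uniform. Let $(x_u)_{u\in U}$ be a family of vertices in which no vertex appears more than $K$ times. Then, for at least $\min(|U|,|D|)-\delta n$ elements $u\in U$, we can choose distinct vertices $z_u\in V$ so that the colours $\|z_u-x_u\|$ are distinct and lie in $D$.
\end{lemma}

\begin{proof}
Consider the triples $(u,z,c)\in U\times V\times D$ with $\|z-x_u\|=c$. A \emph{matching} is a set of such triples, any two of which differ in every coordinate. Let $M$ be a largest matching, and suppose that $|M|<\min(|U|,|D|)-\delta n$. Let $D_0$ be the set of colours in $D$ missed by $M$, so that $|D_0|>\delta n$. Put $k=\lceil2/\delta\rceil$, and choose disjoint sets $U_1,\dots,U_k\subseteq U$ of size $\lfloor\delta n/k\rfloor$ which are missed by $M$. For $i=1,\dots,k$, define
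\begin{align*}
V_i&=\{z\in V:\|z-x_u\|\in D_{i-1}\text{ for some }u\in U_i\},\\
D_i&=D_{i-1}\cup\{c:(u,z,c)\in M\text{ for some }u\in U\text{ and }z\in V_i\}.
\end{align*}

We claim that $M$ covers $V_i$. Suppose that it misses $z\in V_i$, and add to it a triple $(u,z,c)$ with $u\in U_i$ and $c\in D_{i-1}$. If $c\notin D_0$, take the least $j$ with $c\in D_j$, so that $1\leq j<i$. The triple of $M$ with colour $c$ has its vertex $z'$ in $V_j$, and we replace it by a triple $(u',z',c')$ with $u'\in U_j$ and $c'\in D_{j-1}$. Continue with $c'$ in place of $c$ until a colour in $D_0$ is reached. The indices strictly decrease, so the new triples have distinct colours and come from different sets $U_j$. We obtain a matching larger than $M$, which proves the claim. It follows that $|D_i|\geq|D_0|+|V_i|$.

Now count the pairs $(u,z)\in U_i\times V$ with $\|z-x_u\|\in D_{i-1}$. Each has $z\in V_i$ and $z-x_u\in\pm C$. Split $U_i$ into $K$ sets, on each of which the $x_u$ are distinct. The uniformity of $V$ bounds our count from below, and that of $\pm C$ bounds it from above, giving
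\[
2p|U_i||D_{i-1}|-Kn^{1.9}\leq2p|U_i||V_i|+Kn^{1.9}.
\]
As $|C|>\delta n$, the uniformity of $\pm C$ with $A=B=G$ shows that $p\geq\delta/3$. Therefore $|V_i|\geq|D_{i-1}|-\delta n/2$, and so $|D_i|>|D_{i-1}|+\delta n/2$ for each $i\in[k]$. Hence $|D_k|>n$, a contradiction.
\end{proof}

\section{The finishing lemma in Cases A and B}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{finish}]
Let $\ell=|R|/t\leq\rho n$. By \ref{A1}, exactly $t\ell=|R|$ edges of $T$ are not embedded, so exactly $|R|$ colours are unused. As we modify $\phi$, call a vertex of $Z$ or a reserved pair \emph{fresh} if no part of it has been used at any point so far.

We first arrange that the unused colours are partitioned into $\ell$ blocks. In Case A, they already are. In Case B, call an unused colour \emph{single} if it is not in a fresh pair. Since $|R|$ colours are unused, there are exactly two single colours for each reserved pair that is not fresh. By \ref{A2}, we can thus group the single colours into at most $\eta n$ couples.

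For each couple $d,d'$ in turn, remove a closed switcher from $\cS$, based at $a$ say, and unembed its vertices $v_1,\dots,v_5$. This releases three blocks, namely those at $v_1$, $v_3$ and $v_5$. Re-embed these five vertices along a path from \ref{A4} whose interior vertices and reserved pairs are fresh. Such a path exists because at most $6\eta n$ vertices of $Z$ and $3\eta n$ reserved pairs are not fresh, and $9\eta<\rho^6$. By \ref{A3}, we do not run out of closed switchers. At the end, there are still $2\ell$ unused colours, and they are partitioned into the fresh pairs and the released blocks.

Now assign the $\ell$ blocks bijectively to the $\ell$ open switchers, and treat these switchers in turn. Suppose that the current one is based at $x$ and has been assigned $\{d,\dots,d+t-1\}$. Among the switchers given by \ref{A3} for $(x,d)$, choose one which is still in $\cS$ and for which $a-d$ and $x+s$ are fresh, where $a$ is its base and $a+s$ is the position of its pivot. Move this pivot to $a-d$, embed the missing pivot at $x+s$, and remove the chosen switcher from $\cS$. As seen in Section~\ref{sec:outline}, the result is a partial embedding whose colours are the previous ones together with the assigned block.

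It remains to check that this choice is always possible. Different closed switchers have different values of $a$ and, as their colours differ, different values of $s$. So each vertex of $Z$ that is not fresh rules out at most two of them. At most $6\eta n+2\ell$ vertices of $Z$ are not fresh, and at most $\eta n+\ell$ switchers have been removed from $\cS$. In total, at most $13\eta n+5\rho n<\eps^2n$ switchers are ruled out. Thus every pivot is embedded.
\end{proof}

\section{Randomized tree embedding}\label{sec:almost}

In this section we prove Theorem~\ref{almost}. Choose $\delta$ and an integer $K$ with $1/n\ll\delta\ll1/K\ll\eta$, and let $\gamma=(\alpha/16)^6$.

\subsection{Splitting the tree}

Root $T$ at a non-leaf. By Lemmas~\ref{separator} and~\ref{closure}, there is a set $S$ of at most $3n/K$ vertices, including the root, such that each component of $T-S$ has at most $K$ vertices and each vertex outside $S$ has at most one child in $S$. Let $\phi$ be a rainbow embedding of $T[S]$ into $[0,n]$, as given by Lemma~\ref{closure}. A \emph{link} is a vertex outside $S$ with a child in $S$, so there are at most $|S|$ links. The \emph{level} of a vertex outside $S$ is its distance to its nearest ancestor in $S$, and lies in $[K]$.

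Take at least $\alpha n$ vertex-disjoint switchers, and discard those containing a link or a vertex of $S$. At least $\alpha n/2$ remain. Each lies in one component of $T-S$, and we may label it so that $v_{i+1}$ is a child of $v_i$. In particular, its pivot has level at least $2$. List the components in decreasing order of their number of remaining switchers per vertex, and let $F$ be the union of an initial segment with $\eps n\leq|F|\leq2\eps n$. Let $\cS$ be the family of remaining switchers in $F$. Then $|\cS|\geq\alpha\eps n/2$.

For $j\in[K]$, let $U_j$ be the set of vertices of level $j$ which lie outside $F$ and are not links. Put
\[
m_j=|U_j|,\qquad m=m_2+\dots+m_K,\qquad q=m_1/n.
\]
Counting pivots shows that $m\geq\alpha n/2-2\eps n\geq\alpha n/4$. Since $m_1+m\leq n$, we have $1-q\geq\alpha/4$.

For $w\in S$, let $k_w$ be the number of children of $w$ in $U_1$. Partition $[n]$ into possibly empty intervals $I_w$, $w\in S$, which appear in the same order as the integers $\phi(w)$ and satisfy $\big|q|I_w|-k_w\big|\leq1$. If $q>0$, this is done by rounding the numbers $k_w/q$, whose sum is $n$. If $q=0$, any lengths will do. Define
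\[
y(c)=\phi(w)+c\qquad\text{for }c\in I_w.
\]
This is a strictly increasing map from $[n]$ to $[2n]$, and so an injection into $G$.

\subsection{Choosing the random sets}

For $2\leq j\leq K$, let $p_j=(1-q)m_j/(2m)$. Make all the following choices independently.
\begin{itemize}
\item Put each vertex of $G$ into one of the sets $V_1,V_2,\dots,V_K,Q,Z$, with respective probabilities $q,p_2,\dots,p_K,(1-q)/4,(1-q)/4$.
\item Mark each colour \emph{left} with probability $\rho$, \emph{right} with probability $\rho$, and otherwise not at all.
\item Give each colour an \emph{index} in $\{2,\dots,K\}$, choosing $j$ with probability $m_j/m$.
\end{itemize}
Let $C_1=\{c:y(c)\in V_1\}$ and $C^*=[n]\setminus C_1$. For $j\geq2$, let $C_j$ be the set of colours in $C^*$ with index $j$. As $y$ is injective, $C_1$ is $q$-random and $C_j$ is $2p_j$-random. Reserve the pair $\{c,c+1\}$ if it lies in $C^*$, $c$ is marked left and $c+1$ is marked right. The reserved pairs are disjoint, and we let $R$ be their union.

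\begin{lemma}\label{random}
With high probability, \ref{A4} and the following properties hold.
\begin{enumerate}[label={\bfseries B\arabic*}]
\item\label{B1} For $2\leq j\leq K$, the set $V_j$ is $p_j$-uniform and $\pm C_j$ is $2p_j$-uniform.
\item\label{B2} We have $|R|\leq\rho n$ and $\sum_{w\in S}\big||I_w\cap C_1|-k_w\big|\leq2n/\sqrt K$.
\item\label{B3} If $X,Y,W\subseteq G$ satisfy $X\cap Y=\emptyset$ and $|X|+|Y|+|W|\leq6$, then at least $\gamma n$ elements $z\in G$ have $z+X\subseteq Q$, $z+Y\subseteq Z$ and $z+W\subseteq\pm C^*$.
\item\label{B4} For all $x,x'\in G$, at least $\rho^5n$ vertices $z\in Z$ have $z-x,z-x'\in\pm R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property \ref{B1} follows from Lemma~\ref{uniform}. For the others, we consider polynomially many random variables, each an $O(1)$-Lipschitz function of $O(n)$ independent choices. By Lemma~\ref{azuma}, with high probability they are all within $n^{2/3}$ of their means, so it is enough to estimate these means.

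For \ref{B2}, we have $\E|R|\leq2\rho^2n$. The binomial variable $|I_w\cap C_1|$ has mean within $1$ of $k_w$, and variance at most $k_w+1$. The sum in \ref{B2} therefore has mean at most
\[
\sum_{w\in S}(\sqrt{k_w}+2)\leq\sqrt{|S|n}+2|S|\leq1.9n/\sqrt K.
\]

Next, observe that $c\in C^*$ whenever $y(c)\in Q\cup Z$. Hence, for disjoint $X,Y\subseteq G$ and any $E\subseteq[n]$,
\begin{equation}\label{positive}
\P(X\subseteq Q,\ Y\subseteq Z,\ E\subseteq C^*)\geq(\alpha/16)^{|X|+|Y|+|E|},
\end{equation}
since the third condition follows from the first two if $y(E)\setminus(X\cup Y)\subseteq Q$. In \ref{B3}, each of the at least $2n-5$ elements $z\notin-W$ is thus suitable with probability at least $\gamma$. In \ref{B4}, for all but $O(1)$ values of $z$, the colours $\|z-x\|$ and $\|z-x'\|$ can be covered by at most two disjoint pairs of consecutive colours. By~\eqref{positive}, each such $z$ is suitable with probability at least $\rho^4(\alpha/16)^5\geq\rho^5$.

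For \ref{A4}, fix $a,d,d'$. The four elements $\pm d\pm d'$ of $G$ are distinct and form a set closed under negation. We can therefore choose $g\in\{d,-d\}$ and $g'\in\{d',-d'\}$ so that $e=g+g'\notin\{-3,1,3,5\}$. For $s\in G$, let $s'=(1-e)/2-s$, and consider the walk from $a$ with steps
\[
s,\quad s+1,\quad g,\quad g',\quad s',\quad s'+1.
\]
It ends at $a+3$, and its interior vertices are
\[
a+s,\quad a+2s+1,\quad a+2s+1+g,\quad a+2s+1+e,\quad a+s+(3+e)/2.
\]
Since $g,g',e\neq0$ and $e\neq-3$, these are five different affine functions of $s$, each with slope $1$ or $2$. Since $e\notin\{1,3,5\}$, we have $s+i\neq-(s'+j)$ for $i,j\in\{0,1\}$. Any other coincidence between two vertices or two colours of the walk occurs for only $O(1)$ values of $s$. So, for all but $O(1)$ values of $s$, the walk is a rainbow path coloured by $d$, $d'$ and two pairs of consecutive colours. By~\eqref{positive}, its interior lies in $Z$ and both pairs are reserved with probability at least $\rho^4(\alpha/16)^9\geq\rho^5$. With high probability, we thus have at least $\rho^5n$ such paths. Each shares an interior vertex or a reserved pair with $O(1)$ others, so we can select the paths for \ref{A4} greedily.
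\end{proof}

\subsection{Embedding the switchers}\label{sec:switchers}

Suppose that \ref{A4} and \ref{B2}--\ref{B4} hold. These properties do not involve the indices of the colours, and we leave the indices unexposed for now. Call a colour \emph{available} if it is unused and lies in $C^*\setminus R$.

We extend $\phi$ to $F$, working from the root downwards and treating the vertices of each switcher in $\cS$ consecutively. Each vertex is placed uniformly at random at an unused $z\in Q$ for which the edges to its embedded neighbours receive distinct available colours. There is one exception. For the vertex $v_0$ of a switcher of $\cS$ in Case B, we also require $z+1,z+2,z+3$ to be unused vertices of $Q$, and we place $v_2,v_4,v_6$ there at the same time.

Each vertex has at most two embedded neighbours when it is placed, and each $v_0$ has only its parent. At all times, $O(\eps n)$ vertices and colours are used or lie in $R$, and each rules out $O(1)$ of the elements given by \ref{B3}. So at least $\gamma n/2$ of these elements are always valid choices, and the process succeeds with every switcher in $\cS$ closed.

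Fix $(x,d)\in G\times[n]$, and condition on the process up to the start of some switcher in $\cS$. Let $x_0$ be the image of the parent of $v_0$. Apply \ref{B3} with $X=\{0,1,2,3\}$, $Y=\{-d\}$ and $W=\{-x_0\}$. This shows that at least $\gamma n/2$ valid choices $a$ for $v_0$ satisfy $a-d\in Z$ and $a\neq x$. Given such a choice, apply \ref{B3} with $X=\{a\}$, $Y=\{x\}$ and $W=\{0,-1\}$. This shows that at least $\gamma n/2$ valid choices $a+s$ for $v_1$ satisfy $x+s\in Z\setminus\{a-d\}$. The switcher therefore serves $(x,d)$ with conditional probability at least $(\gamma n/(2|G|))^2\geq\gamma^2/25$. By Lemma~\ref{chernoff} and a union bound, with high probability every pair is served by at least $\gamma^2|\cS|/50\geq2\eps^2n$ switchers.

Now unembed the pivots of any $|R|/t\leq\rho n$ switchers in $\cS$. These switchers become open, and \ref{A3} holds.

\subsection{Embedding the levels}

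Let $D$ be the set of colours that are available at this point. The number of unused colours equals the number of unembedded edges, which is at least $m_1+m+|R|$. Every unused colour lies in $C_1\cup R\cup D$, and $|C_1|\leq m_1+2n/\sqrt K$ by \ref{B2}. Therefore $|D|\geq m-2n/\sqrt K$.

The set $D$ is independent of the indices. By Lemma~\ref{azuma}, with high probability $|D\cap C_j|\geq m_j|D|/m-\delta n$ for each $j\geq2$, and hence
\begin{equation}\label{deficit}
\sum_{j=2}^K\max\big(0,\,m_j-|D\cap C_j|\big)\leq2n/\sqrt K+K\delta n.
\end{equation}
Fix an outcome in which~\eqref{deficit}, \ref{A3}, \ref{A4} and \ref{B1}--\ref{B4} all hold. For $j=1,\dots,K$ in turn, we embed the vertices of level $j$ outside $F$ in two steps.
\begin{enumerate}[label=(\roman*)]
\item If $j=1$, then, for each $w\in S$, place $\min(k_w,|I_w\cap C_1|)$ of its children in $U_1$ at distinct vertices $y(c)$ with $c\in I_w\cap C_1$. If $j\geq2$, apply Lemma~\ref{matching} to $V_j$, $D\cap C_j\subseteq C_j$ and $U_j$, with $x_u$ the image of the parent of $u$, and place each chosen $u$ at $z_u$. In either case, skip any placement which would reuse a vertex or colour of the copy of $T[S]$.
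\item Place the remaining vertices of level $j$ outside $F$, including the links, one at a time at unused vertices of $Z$, so that the new edges receive distinct unused colours in $R$.
\end{enumerate}

Lemma~\ref{matching} applies in (i) by \ref{B1}, and because for $j\geq2$ the parent of a vertex in $U_j$ has at most $K$ children outside $S$. Step (i) uses vertices in $V_j$, and colours in $C_1$ or $D\cap C_j$. It therefore conflicts neither with the other levels, nor with step (ii), nor with the copy of $F$, which lies in $Q$ and has its colours in $C^*\setminus(D\cup R)$.

Over all levels, step (ii) treats at most $|S|$ links and $2|S|$ skipped vertices. By \ref{B2}, Lemma~\ref{matching} and~\eqref{deficit}, it treats at most $4n/\sqrt K+2K\delta n$ other vertices. Thus, including those used by $T[S]$, only $O(n/\sqrt K)\leq\eta n$ vertices of $Z$ and colours of $R$ are ever used. Each vertex in step (ii) has at most two embedded neighbours and $\eta\ll\rho$, so \ref{B4} always provides a position for it.

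At the end, everything is embedded except for the pivots of the open switchers, so \ref{A1} and \ref{A2} hold. This completes the proof of Theorem~\ref{almost}.\qed

\section{The embedding in Case C}\label{sec:C}

\begin{proof}[Proof of Theorem~\ref{caseC}]
Let $T'$ be the tree formed by the $b\leq n/250$ non-leaves of $T$, with any root. Suppose that $k$ of its vertices are adjacent to leaves of $T$, and let $H$ consist of $\lceil k/8\rceil$ of these with the most leaves. Apply Lemma~\ref{closure} to $T'$ and $H$, to get a set $S$ and a rainbow embedding of $T[S]$ into $[0,L]$, where $L=3(|S|-1)$. At least $(n+1-b)/8\geq30b$ leaves are attached to $S$. Also, since $k\geq8|H|-7$ and $|S|\leq2|H|-1$,
\[
L\leq6(|H|-1)\leq k-|S|\leq b.
\]
We can therefore assign the unused colours in $[1,L]$ to distinct vertices of $T'-S$, each of which is adjacent to a leaf.

Embed $T'-S$ into $[-14b,-1]$ from the root downwards, giving the new edges of $T'$ unused colours greater than $L$. When a vertex with an assigned colour $d$ is placed at $z$, place one of its leaves at $z-d$. At each step, at most $2b$ vertices are used, and at most $2b$ colours are used or lie in $[1,L]$. The current vertex has at most two embedded neighbours. So at most $2b$ values of $z$ are used, at most $2b$ have $z-d$ used, and at most $8b+1$ are forbidden by colours. As $12b+1<14b$, a valid choice exists. Afterwards, the used vertices lie in $[-15b,L]$, and all the colours in $[1,L]$ are used.

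Only leaves remain, including all those attached to $S$, and there are as many of them as there are unused colours. Since at least $30b$ leaves are attached to $S$, we can partition the unused colours as $D^+\cup D^-$, where $|D^+|$ is the number of leaves attached to $S$ and $D^-\subseteq[15b+1,n-15b]$.

List the leaves attached to $S$ so that the images of their neighbours satisfy $x_1\leq x_2\leq\cdots$, and write $D^+=\{c_1<c_2<\cdots\}$. Place the $i$th leaf at $x_i+c_i$. These integers are distinct and lie in $[L+1,n+b]$. List the other remaining leaves so that the images of their neighbours satisfy $x'_1\geq x'_2\geq\cdots$, and write $D^-=\{c'_1<c'_2<\cdots\}$. Place the $i$th leaf at $x'_i-c'_i$. These integers are distinct and lie in $[-n+b,-15b-1]$.

The vertices of $T$ now occupy distinct integers in $[-n+b,n+b]$, and hence distinct elements of $G$. Every colour is used once, so we have a rainbow copy of $T$.
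\end{proof}

\section{Concluding remarks}

As in~\cite{MPS2,KS}, our proof needs $n$ to be very large, and it does not settle Conjecture~\ref{conj} for the remaining values of $n$.

The graceful tree conjecture~\cite{Rosa} asks for a rainbow copy of each $n$-edge tree on the vertex set $\{0,\dots,n\}$. A proof has been announced in~\cite{Gnang}, but the problem continues to be listed as open (see, for example,~\cite{Oke}). Letzter, Pokrovskiy and Williams~\cite{LPW} proved an approximate version for all trees, and it was shown in~\cite{Leaf} that a tree is graceful if a sufficiently small constant proportion of its vertices are non-leaves. Our switchers rely on a linear number of spare vertices. It would be interesting to find an equally simple absorber which uses up the leftover vertices along with the leftover colours.

\begin{thebibliography}{99}
\small
\bibitem{AAGH} A.~Adamaszek, P.~Allen, C.~Grosu and J.~Hladk\'y. Almost all trees are almost graceful. \emph{Random Structures Algorithms} 56 (2020), 948--987.
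\bibitem{BHPT} J.~B\"ottcher, J.~Hladk\'y, D.~Piguet and A.~Taraz. An approximate version of the tree packing conjecture. \emph{Israel J. Math.} 211 (2016), 391--446.
\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person. Embedding spanning bounded degree graphs in randomly perturbed graphs. \emph{Mathematika} 66 (2020), 422--447.
\bibitem{BVW} A.~E. Brouwer, A.~J. de Vries and R.~M.~A. Wieringa. A lower bound for the length of partial transversals in a Latin square. \emph{Nieuw Arch. Wisk.} 26 (1978), 330--332.
\bibitem{FS} A.~Ferber and W.~Samotij. Packing trees of unbounded degrees in random graphs. \emph{J. Lond. Math. Soc.} 99 (2019), 653--677.
\bibitem{Gallian} J.~A. Gallian. A dynamic survey of graph labeling. \emph{Electron. J. Combin.}, DS6.
\bibitem{Gnang} E.~K. Gnang. A proof of the Kotzig--Ringel--Rosa Conjecture. arXiv:2202.03178.
\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
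\bibitem{JKKO} F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus. Optimal packings of bounded degree trees. \emph{J. Eur. Math. Soc.} 21 (2019), 3573--3647.
\bibitem{KM} A.~Kathapurkar and R.~Montgomery. Spanning trees in dense directed graphs. arXiv:2102.03144.
\bibitem{Keevash} P.~Keevash. The existence of designs. arXiv:1401.3665.
\bibitem{KS} P.~Keevash and K.~Staden. Ringel's tree packing conjecture in quasirandom graphs. arXiv:2004.09947.
\bibitem{LPW} S.~Letzter, A.~Pokrovskiy and E.~Williams. On the gracesize of trees. arXiv:2511.11331.
\bibitem{Leaf} A linear threshold for graceful leaf extensions of trees. Preprint, arXiv:2612.24069.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.
\bibitem{Mont} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019), 106793.
\bibitem{MPS0} R.~Montgomery, A.~Pokrovskiy and B.~Sudakov. Decompositions into spanning rainbow structures. \emph{Proc. Lond. Math. Soc.} 119 (2019), 899--959.
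\bibitem{MPS1} R.~Montgomery, A.~Pokrovskiy and B.~Sudakov. Embedding rainbow trees with applications to graph labelling and decomposition. \emph{J. Eur. Math. Soc.} 22 (2020), 3101--3132.
\bibitem{MPS2} R.~Montgomery, A.~Pokrovskiy and B.~Sudakov. A proof of Ringel's Conjecture. \emph{Geom. Funct. Anal.} 31 (2021), 663--720. arXiv:2001.02665.
\bibitem{MP} A.~M\"uyesser and A.~Pokrovskiy. A random Hall--Paige conjecture. arXiv:2204.09666.
\bibitem{Oke} O.~Okechukwu. Graceful supertrees with at most $2m-\mathrm{diam}(T)$ edges. arXiv:2611.01340.
\bibitem{Ringel} G.~Ringel. Problem 25. In \emph{Theory of Graphs and its Applications} (Smolenice, 1963), Prague, 1964.
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\bibitem{Rosa} A.~Rosa. On certain valuations of the vertices of a graph. In \emph{Theory of Graphs} (Rome, 1966), Gordon and Breach, 1967, 349--355.
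\bibitem{Wilson} R.~M. Wilson. Decompositions of complete graphs into subgraphs isomorphic to a given graph. In \emph{Proceedings of the Fifth British Combinatorial Conference} (1975), 647--659.
\bibitem{Wool} D.~E. Woolbright. An $n\times n$ Latin square has a transversal with at least $n-\sqrt n$ distinct symbols. \emph{J. Combin. Theory Ser. A} 24 (1978), 235--237.
\end{thebibliography}

\end{document}
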